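\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Auteq}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
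\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GH}{\mathbb{G}_{\cH}}
\newcommand{\fund}{\pi_1(\mathbb{C}^n\backslash\cH_{\mathbb{C}})}

\begin{document}
\title{\textsc{A Short Proof of Faithfulness for 3-fold Flops}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hirano and Wemyss that the Deligne groupoid of a smooth $3$-fold flopping contraction acts faithfully by flop functors. The proof is one induction on path length, which shows that the top cohomology of a single object detects the last wall crossed by a positive path. It needs no normal form, no order on tilting modules, and no description of iterated flops as tilts. It also gives the theorem of Brav and Thomas for Kleinian singularities.
\end{abstract}
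\maketitle

\section{Introduction}

Rational curves are a basic source of derived symmetries. On the minimal resolution of a Kleinian singularity, the spherical twists of Seidel and Thomas \cite{ST} generate an action of an ADE braid group, and Brav and Thomas \cite{BT} proved that this action is faithful.

For a $3$-fold flopping contraction with $n$ exceptional curves, the root system is replaced by a real hyperplane arrangement $\cH$ in $\mathbb{R}^n$, which need not be Coxeter \cite{P,W1}. Donovan and Wemyss \cite{DW} showed that the flop functors satisfy the relations of the Deligne groupoid $\GH$, and Hirano and Wemyss \cite{HW} proved that they satisfy no others. The proof in \cite{HW} has four main ingredients:
\begin{enumerate}
\item The order on tilting modules, and its comparison with the chambers of $\cH$ \cite[\S3, Appendix B]{HW}.
\item The theorem that the composition of functors along a minimal path is induced by one tilting module \cite[4.6]{HW}.
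\item The torsion pairs of these modules, with the Brenner--Butler theorem \cite[\S5]{HW}.
\item Two theorems of Deligne \cite{D}: positive paths have a normal form, and they embed into $\GH$.
\end{enumerate}
The later faithfulness theorems of August \cite{A} and J{\o}rgensen--Yakimov \cite{JY} also go through tilting theory and normal forms.

The purpose of this paper is to prove the theorem without any of these four ingredients. The following is \cite[1.1]{HW}.

\begin{thm}[\ref{main}, \ref{main group}]\label{intro main}
Let $X\to\Spec R$ be a complete local $3$-fold flopping contraction with $X$ smooth. Then the functor from $\GH$ to the flops groupoid is faithful, and so
\[
\varphi\colon\fund\to\Aut\Db(\coh X)
\]
is injective.
\end{thm}

As in \cite{HW}, the global statement follows by passing to formal fibres.

\begin{cor}[\ref{global}]
Let $X\to X_{\mathrm{con}}$ be a flopping contraction of quasi-projective $3$-folds, with $X$ smooth and each exceptional curve individually floppable. Then $\fund$ acts faithfully on $\Db(\coh X)$.
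\end{cor}

Given that the action exists, we use two elementary properties of it. First, one wall crossing shifts the simple object attached to that wall, and keeps the other simples in the heart. Second, if a composition of wall crossings takes one simple to another, then both are attached to the same hyperplane; this is Riemann--Roch on $\mathbb{P}^1$. From these we deduce the following, in which $\cS$ is the sum of the simples.

\begin{prop}[\ref{key}]\label{intro key}
Let $\alpha$ be a positive path of nonzero length, with functor $t_\alpha$. If the simple attached to a wall $I$ is a quotient of the top cohomology of $t_\alpha\cS$, then $\alpha$ is equivalent to a path whose last arrow crosses $I$.
\end{prop}

The overall plan, which is to reduce to positive paths, read a last letter from an extremal degree, and cancel it, is due to Brav--Thomas. Proposition~\ref{intro key} plays the role of \cite[3.1]{BT} and \cite[6.3]{HW}. The closest earlier argument is that of Nordskova and Volkov \cite[\S4]{NV}, who replaced Garside normal form by induction on word length for ADE configurations of spherical objects. They compute with the triangle defining a spherical twist, and with braid relations of lengths two and three, so their argument does not cover flops.

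The new step here is to pull one simple backwards along the path for as long as it stays in the heart, and to show that it can only get stuck by becoming simple again. This handles braid relations of all lengths at once, without computing any of them. Choosing an extremal factorisation is modelled on the classical proof of positivity of roots \cite[5.4]{Hu}. Hara and Wemyss \cite{HaW} also use a maximality argument to control cohomology in the same category, for a different purpose.

\subsection{Outline of Paper}
In \S\ref{prelim} we prove the few facts about paths that we need. In \S\ref{flops} we recall the construction of the action and verify the two properties above, and \S\ref{tracking} records their effect on t-structures. Faithfulness is proved in \S\ref{faithful}, and Appendix~\ref{appendix} treats Kleinian singularities. No result of \cite{HW} is used. In particular, the auxiliary tilting theorems \cite[1.3, 1.4]{HW} are neither needed nor reproved.

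\subsection{Conventions}
The ground field is algebraically closed of characteristic zero, and modules are right modules. Paths and functors compose from right to left. Functors are considered up to isomorphism.

\section{Preliminaries}\label{prelim}

This section is standard \cite{D}; compare \cite[2.10, 5.1]{HW}. We include the short proofs.

\subsection{The Deligne Groupoid}
Let $\cH$ be a finite nonempty set of linear hyperplanes in $\mathbb{R}^n$. A \emph{wall} of a chamber $C$ is a hyperplane $I\in\cH$ spanned by a facet of $C$. For each wall $I$ of $C$, draw an arrow $s_I\colon C\to D$ to the chamber on the other side of that facet. We say that $s_I$ \emph{crosses} $I$. The arrow is determined by $I$ together with either its source or its target.

A \emph{positive path} is a composable sequence of arrows, and an \emph{atom} is a positive path of minimal length between its endpoints. Let $\sim$ be the smallest equivalence relation on positive paths that is compatible with composition and identifies atoms having the same source and the same target. It preserves length. We say that $\alpha$ \emph{begins} with $s_I$ if $\alpha\sim\alpha's_I$ for some positive path $\alpha'$, and that it \emph{ends} with $s_I$ if $\alpha\sim s_I\alpha'$.

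The \emph{Deligne groupoid} $\GH$ is obtained from the category of positive paths modulo $\sim$ by formally inverting all arrows. Its vertex groups are isomorphic to $\fund$, where $\cH_{\mathbb{C}}$ is the union of the complexified hyperplanes \cite{D,Sa}.

\subsection{Atoms and Fractions}

\begin{lemma}\label{atoms}
The following statements hold.
\begin{enumerate}
\item\label{atoms 1} The atoms are the positive paths that cross each hyperplane at most once.
\item\label{atoms 2} Suppose that an atom $\alpha\colon C\to D$ crosses $I$. If $I$ is a wall of $C$, then $\alpha$ begins with $s_I$. If $I$ is a wall of $D$, then $\alpha$ ends with $s_I$.
\item\label{atoms 3} Every morphism of $\GH$ has the form $\beta^{-1}\alpha$, with $\alpha$ and $\beta$ positive paths.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A path from $C$ to $D$ crosses $I$ an odd number of times exactly when $I$ separates $C$ from $D$. A generic line segment from $C$ to $D$ gives a path that crosses each separating hyperplane once, and crosses no other. The claim follows.

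(2) Let $I$ be a wall of $C$, with arrow $s_I\colon C\to C'$. Since $I$ separates $C$ from both $C'$ and $D$, an atom $\alpha'\colon C'\to D$ does not cross $I$. By (1), $\alpha's_I$ is an atom from $C$ to $D$, so $\alpha\sim\alpha's_I$. The second claim is symmetric.

(3) Every hyperplane separates $C$ from $-C$. So by (1), an atom starting at $C$, followed by an atom to $-C$, is again an atom. Hence for atoms $\gamma,\delta$ with the same source, there are atoms $\gamma',\delta'$ with $\gamma'\gamma\sim\delta'\delta$, and thus $\gamma\delta^{-1}=(\gamma')^{-1}\delta'$ in $\GH$. In any word in atoms and their inverses, finitely many such exchanges move all the inverses to the left.
\end{proof}

\section{Flops and Simples}\label{flops}

\begin{setup}\label{setup}
Let $X\to\Spec R$ be a complete local $3$-fold flopping contraction, where $X$ is smooth and there are $n\geq1$ exceptional curves.
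\end{setup}

Every crepant resolution of $\Spec R$ is small, and is an isomorphism over the punctured spectrum $U$. Its Picard group is therefore identified with $\Pic U=\Cl(R)$. Set $\Theta=\Cl(R)\otimes\mathbb{R}\cong\mathbb{R}^n$.

\subsection{The Action}\label{action}
We recall the four results that construct the arrangement and the functor in \ref{intro main}. All of them predate \cite{HW}.

\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=3pt]
\item\label{F1} (\cite[Theorem 3]{P}; see also \cite{W2}.) The ample cones of the crepant resolutions of $\Spec R$ are the chambers of a finite arrangement $\cH$ in $\Theta$. Write $f_C\colon X_C\to\Spec R$ for the resolution with ample cone $C$. The walls $I$ of $C$ correspond to the exceptional curves $\ell_I\cong\mathbb{P}^1$ of $X_C$ via
\[
I=\{\theta\in\Theta\mid\theta\cdot\ell_I=0\},
\]
and crossing $I$ flops $\ell_I$.

\item\label{F2} (\cite[\S3.2, \S3.5]{V}.) There is a tilting bundle $\cV_C=\cO\oplus\bigoplus_I\cV_I$ on $X_C$, with one indecomposable summand $\cV_I$ for each wall of $C$. Set $M_C=f_{C*}\cV_C$ and $\Lambda_C=\End_R(M_C)$. This algebra is basic, and there is an $R$-linear equivalence
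\[
\RHom(\cV_C,-)\colon\Db(\coh X_C)\to\Db(\fmod\Lambda_C).
\]
It sends $\cO$ and the $\cV_I$ to the indecomposable projectives $P_0$ and $P_I$, and sends $\cO_{\ell_I}(-1)$ to the simple top $S_I$ of $P_I$. We identify the two categories.

\item\label{F3} (\cite[4.2]{W1}, \cite[\S6]{IW}.) For an arrow $s_I\colon C\to D$, let
\[
t_I\colon\Db(\coh X_C)\to\Db(\coh X_D)
\]
be the inverse of the flop functor \cite{B,C} from $X_D$ to $X_C$. Then $M_D$ is the mutation of $M_C$ at the summand indexed by $I$, and $t_I$ is the mutation functor $\RHom_{\Lambda_C}(T,-)$, where $T=\Hom_R(M_C,M_D)$. By the construction of mutation, $T=Q\oplus T_I$, where $Q=P_0\oplus\bigoplus_{J\neq I}P_J$, the summand $T_I$ corresponds to the wall $I$ of $D$, and there is an exact sequence
\begin{equation}\label{exchange}
0\to P_I\to Q'\to T_I\to0\qquad\text{with }Q'\in\add Q.
\end{equation}

\item\label{F4} (\cite[1.2, \S3]{DW}.) The $t_I$ form a representation of $\GH$. That is, their compositions along two atoms with the same source and target are isomorphic.
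\end{enumerate}

The \emph{flops groupoid} has as objects the categories $\Db(\coh X_C)$, and as morphisms the triangle equivalences between them. By \ref{F4}, $s_I\mapsto t_I$ extends to a functor $g\mapsto t_g$ from $\GH$ to the flops groupoid. Its restriction to the vertex group at the ample cone of $X$ is $\varphi$.

\begin{remark}\label{conventions}
In \cite{HW} the arrangement is described through GIT, as in \cite{W1}. In that description too, chambers are crepant resolutions and arrows are flops of single curves \cite[6.9]{W1}. Both $\GH$ and the functor are defined from this graph, so the theorem is the same. Using flop functors instead of their inverses also makes no difference, since this amounts to precomposing with the automorphism of $\GH$ that sends each arrow to the inverse of the opposite arrow.
\end{remark}

\subsection{Two Properties}\label{properties}
We work in the null category
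\[
\cC_C=\{x\in\Db(\coh X_C)\mid\mathbf{R}f_{C*}x=0\}.
\]
Under \ref{F2}, $\mathbf{R}f_{C*}$ is $\RHom_{\Lambda_C}(P_0,-)$. Thus $\cC_C$ consists of the complexes whose cohomology lies in the Serre subcategory
\[
\cA_C=\{N\in\fmod\Lambda_C\mid\Hom(P_0,N)=0\}.
\]
Since $f_C$ is an isomorphism over $U$, these modules are supported at the closed point of $\Spec R$. Hence $\cA_C$ is the heart of a bounded t-structure on $\cC_C$, its objects have finite length, and its simples are the $S_I$, one for each wall $I$ of $C$.

\begin{notation}
We drop the chamber from the notation when the context determines it. We write $\HH^k$ for cohomology with respect to $\cA$, and $\cC^{\leq k}$ and $\cC^{\geq k}$ for the objects with cohomology in the indicated degrees. In each chamber, $\cS=\bigoplus_IS_I$.
\end{notation}

The first isomorphism below is well known \cite[4.15]{W1}.

\begin{lemma}\label{two}
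The functors $t_I$ restrict to equivalences between the null categories, and the following hold.
\begin{enumerate}
\item\label{two 1} For an arrow $s_I\colon C\to D$, we have $t_IS_I\cong S_I[-1]$, and $t_IS_J\in\cA_D$ for all walls $J\neq I$ of $C$.
\item\label{two 2} If $\alpha\colon C\to D$ is a positive path and $t_\alpha S_J\cong S_I$, then $I=J$ as hyperplanes in $\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In \ref{F3}, the summand $R$ of $M_D$ gives the summand $P_0$ of $T$. Therefore
\begin{equation}\label{push}
\mathbf{R}f_{D*}(t_Ix)\cong\RHom_{\Lambda_C}(P_0,x)\cong\mathbf{R}f_{C*}x
\end{equation}
as complexes of $R$-modules, which proves the first assertion.

(1) Since $\Hom(Q,S_I)=0$, the sequence \eqref{exchange} gives
\[
t_IS_I=\RHom(T_I,S_I)\cong\Hom(P_I,S_I)[-1].
\]
This is one-dimensional and sits at the vertex $I$ of $\Lambda_D$, so it is $S_I[-1]$. For $J\neq I$, the same sequence shows that $\Ext^{\geq2}(T,S_J)=0$, and that $\Ext^1(T,S_J)$ is a quotient of $\Hom(P_I,S_J)=0$. So $t_IS_J$ is a module.

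(2) Write $\chi(x,y)=\sum(-1)^k\dim\Hom(x,y[k])$. For a perfect complex $E$ and an exceptional curve $\ell$, Riemann--Roch on $\ell\cong\mathbb{P}^1$ gives $\chi(E,\cO_\ell(-1))=-c_1(E)\cdot\ell$.

Let $L$ be a line bundle on $X_C$, with class $\theta\in\Cl(R)$. The complex $t_\alpha L$ is perfect, as $X_D$ is smooth. By \eqref{push} it is isomorphic to $L$ over $U$, so $c_1(t_\alpha L)=\theta$. Hence
\[
\theta\cdot\ell_J=-\chi(L,S_J)=-\chi(t_\alpha L,S_I)=\theta\cdot\ell_I.
\]
Such classes $\theta$ span $\Theta$, so $I=J$ by \ref{F1}.
\end{proof}

\section{Tracking Cohomology}\label{tracking}

From here until the end of the proof of \ref{main}, we use only \ref{F4}, \ref{two}, and the fact that each $\cC_C$ has a bounded t-structure with a finite length heart whose simples are indexed by the walls of $C$. Recall that for any t-structure
\begin{equation}\label{H0}
\Hom(x,y)\cong\Hom(\HH^0x,\HH^0y)\qquad\text{for }x\in\cC^{\leq0},\ y\in\cC^{\geq0}.
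\end{equation}

\begin{lemma}\label{exact}
Let $\alpha$ be a positive path.
\begin{enumerate}
\item\label{exact 1} $t_\alpha(\cC^{\geq0})\subseteq\cC^{\geq0}$ and $t_\alpha^{-1}(\cC^{\leq0})\subseteq\cC^{\leq0}$.
\item\label{exact 2} If $\alpha$ begins with $s_J$, then $t_\alpha S_J\in\cC^{\geq1}$.
\item\label{exact 3} Let $s_J\colon C\to D$ be an arrow and $N\in\cA_D$. If $\Hom(S_J,N)=0$, then $t_J^{-1}N\in\cA_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The category $\cC^{\geq0}$ is the extension closure of the $S_I[-k]$ with $k\geq0$, so each arrow preserves it by \ref{two}\eqref{two 1}. The second inclusion follows by adjunction, since $\cC^{\leq0}$ is the left orthogonal of $\cC^{\geq1}$.

(2) If $\alpha\sim\alpha's_J$, then $t_\alpha S_J\cong t_{\alpha'}S_J[-1]$, and (1) applies.

(3) By (1), $t_J^{-1}N\in\cC^{\leq0}$. Suppose that its lowest cohomology is in degree $-k<0$. A simple subobject of that cohomology gives a nonzero map $S_I[k]\to t_J^{-1}N$, and hence a nonzero map $t_JS_I[k]\to N$. There are no negative extensions between objects of $\cA$, so \ref{two}\eqref{two 1} forces $I=J$ and $k=1$. But then $\Hom(S_J,N)\neq0$.
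\end{proof}

For a positive path $\alpha$, set
\[
d(\alpha)=\max\{k\mid\HH^k(t_\alpha\cS)\neq0\}.
\]
If $\alpha$ has length zero then $d(\alpha)=0$. Otherwise $d(\alpha)>0$, by \ref{exact}\eqref{exact 2}.

\section{Proof of Faithfulness}\label{faithful}

\subsection{The Main Result}

\begin{prop}\label{key}
Let $\alpha$ be a positive path with $d=d(\alpha)>0$. If $S_I$ is a quotient of $\HH^d(t_\alpha\cS)$, then $\alpha$ ends with $s_I$.
\end{prop}
\begin{proof}
We induct on the length of $\alpha$, which is nonzero. Set $x=t_\alpha\cS[d]$, so that $x\in\cC^{\leq0}$ and $\Hom(x,S_I)\neq0$.

We may assume that the last arrow of $\alpha$ is $s_K$ with $K\neq I$. Then $t_K^{-1}S_I\in\cA$ by \ref{exact}\eqref{exact 3}. So there is a factorisation into positive paths
\[
\alpha\sim\beta\gamma,\qquad\text{with $\beta$ an atom of nonzero length and }N:=t_\beta^{-1}S_I\in\cA.
\]
Choose one in which $\beta$ is as long as possible.

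\medskip\noindent
\textbf{Step 1: Finding the next arrow.}
Set $y=t_\beta^{-1}x\cong t_\gamma\cS[d]$. Then $y\in\cC^{\leq0}$ by \ref{exact}\eqref{exact 1}, and $\Hom(y,N)\cong\Hom(x,S_I)\neq0$. Thus $\HH^0y\neq0$, and so $d(\gamma)=d$. Choose a simple quotient $S_J$ of $\HH^0y=\HH^d(t_\gamma\cS)$. Since $\gamma$ is shorter than $\alpha$, by induction $\gamma\sim s_J\gamma'$ for some positive path $\gamma'$.

\medskip\noindent
\textbf{Step 2: $\beta s_J$ is an atom.}
We have $\Hom(x,t_\beta S_J)\cong\Hom(y,S_J)\neq0$, where $x\in\cC^{\leq0}$ and $t_\beta S_J\in\cC^{\geq0}$. Hence by \eqref{H0}
\begin{equation}\label{nonzero}
\HH^0(t_\beta S_J)\neq0.
\end{equation}
By \ref{exact}\eqref{exact 2}, $\beta$ does not begin with $s_J$. Since $J$ is a wall of the source of $\beta$, it follows from \ref{atoms}\eqref{atoms 2} that $\beta$ does not cross $J$. So $\beta s_J$ is an atom, by \ref{atoms}\eqref{atoms 1}.

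\medskip\noindent
\textbf{Step 3: $N\cong S_J$.}
Since $\alpha\sim(\beta s_J)\gamma'$, the maximality of $\beta$ implies that $t_J^{-1}N\notin\cA$. By \ref{exact}\eqref{exact 3} there is then an exact sequence $0\to S_J\to N\to N'\to0$ in $\cA$. Applying $t_\beta$ gives a triangle
\[
t_\beta S_J\xrightarrow{\ a\ }S_I\xrightarrow{\ b\ }t_\beta N'\to
\]
whose three terms lie in $\cC^{\geq0}$. Thus $\HH^0(a)$ is injective. Its source is nonzero by \eqref{nonzero} and its target is simple, so it is an isomorphism. Therefore $\HH^0(b)=0$, and so $b=0$ by \eqref{H0}. As $t_\beta$ is an equivalence, the surjection $N\to N'$ is zero. Hence $N'=0$ and $N\cong S_J$.

\medskip
Step 3 says that $t_\beta S_J\cong S_I$, so $I=J$ by \ref{two}\eqref{two 2}. The atom $\beta s_J$ therefore crosses $I$, which is a wall of its target. By \ref{atoms}\eqref{atoms 2} it ends with $s_I$, and hence so does $\alpha\sim(\beta s_J)\gamma'$.
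\end{proof}

\begin{thm}\label{main}
Under the setup \ref{setup}, let $g,h\colon C\to D$ be morphisms in $\GH$. If $t_g\cS\cong t_h\cS$, then $g=h$. In particular, the functor from $\GH$ to the flops groupoid is faithful.
\end{thm}
\begin{proof}
By \ref{atoms}\eqref{atoms 3}, $h^{-1}g=\beta^{-1}\alpha$ for positive paths $\alpha,\beta$ from $C$ to a common chamber, and then $t_\alpha\cS\cong t_\beta\cS$. We show that any two such paths satisfy $\alpha\sim\beta$, by induction on the length of $\alpha$.

Clearly $d(\alpha)=d(\beta)$. If this number is zero, then both paths have length zero. Otherwise, choose a simple quotient $S_I$ of the top cohomology of $t_\alpha\cS\cong t_\beta\cS$. By \ref{key}, $\alpha\sim s_I\alpha'$ and $\beta\sim s_I\beta'$. Applying $t_I^{-1}$ gives $t_{\alpha'}\cS\cong t_{\beta'}\cS$. By induction $\alpha'\sim\beta'$, and so $\alpha\sim\beta$.
\end{proof}

\begin{cor}\label{main group}
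For every chamber $C$, the homomorphism
\[
\fund\to\Aut\Db(\coh X_C)\cong\Aut\Db(\fmod\Lambda_C)
\]
is injective.
\end{cor}
\begin{proof}
Apply \ref{main} to the vertex group of $\GH$ at $C$.
\end{proof}

\begin{remark}
The proof of \ref{main} shows that positive paths which become equal in $\GH$ are already equivalent under $\sim$. So for these arrangements Deligne's embedding theorem is a consequence of the argument.
\end{remark}

\subsection{A Geometric Corollary}

\begin{cor}\label{global}
Let $X\to X_{\mathrm{con}}$ be a flopping contraction of quasi-projective $3$-folds, with $X$ smooth and each exceptional curve individually floppable. Then the homomorphism $\varphi\colon\fund\to\Aut\Db(\coh X)$ of \cite[1.2]{DW} is injective.
\end{cor}
\begin{proof}
Let $p_1,\dots,p_r\in X_{\mathrm{con}}$ be the images of the exceptional curves. Here $\cH$ is the product of the arrangements of the formal fibres over the $p_i$, so an element of the fundamental group is a tuple $g=(g_1,\dots,g_r)$.

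The kernel of a flop functor is the structure sheaf of the fibre product \cite{C}. Hence flop functors, and so also their inverses, commute with flat pullback to the formal fibre over $p_i$, where flops of curves over other points become the identity. If $\varphi(g)$ is trivial, then it fixes the sum of the sheaves $\cO_\ell(-1)$ over all exceptional curves. Pulling back, the functor given by $g_i$ fixes the object $\cS$ of the $i$th formal fibre. By \ref{main} and \ref{conventions}, $g_i=1$ for all $i$.
\end{proof}

\appendix
\section{Kleinian Singularities}\label{appendix}

Let $X\to\Spec R$ be the minimal resolution of a Kleinian singularity, with Weyl group $W$, simple roots $a_i$, simple reflections $r_i$, and braid group $B$ with generators $\sigma_i$. As in \S\ref{properties}, the null category $\cC$ has a finite length heart with simples $S_i=\cO_{\ell_i}(-1)$.

By \cite{ST}, sending $\sigma_i$ to the spherical twist $t_i$ in $S_i$ defines an action of $B$. The triangle defining the twist shows that $t_iS_i\cong S_i[-1]$, and that for $j\neq i$ the object $t_iS_j$ is either $S_j$ or an extension of $S_i$ by $S_j$. It also shows that $t_i$ acts as $r_i$ on $K_0(\cC)$, which is the root lattice via $[S_i]=a_i$.

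\begin{cor}[{\cite{BT}}]
The homomorphism $B\to\Aut\Db(\coh X)$ is injective.
\end{cor}
\begin{proof}
Let $\cH$ be the reflection arrangement, with fundamental chamber $C_+$. Attach $\cC$ to every chamber $wC_+$, the simple $S_i$ to its wall $(wa_i)^\perp$, and $\sigma_i$ to the arrow $wC_+\to wr_iC_+$ crossing that wall. Atoms correspond to reduced words, so by Matsumoto's theorem this defines a functor $\GH\to B$. Thus \ref{F4} holds, and \ref{two}\eqref{two 1} was noted above.

A morphism $wC_+\to w'C_+$ acts on $K_0(\cC)$ as $(w')^{-1}w$. If it sends $S_j$ to $S_i$, then $wa_j=w'a_i$, which gives \ref{two}\eqref{two 2}. Hence the proof of \ref{main} applies.

Each chamber has an incoming and an outgoing arrow with every label, so any $b\in B$ is the image of a morphism $g$ starting at $C_+$. If $b$ acts trivially, then $g$ is a loop, by its action on $K_0(\cC)$. Now \ref{main} gives $g=1$, and so $b=1$.
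\end{proof}

\end{document}
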